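# A short proof of Harer stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove homological stability for mapping class groups of surfaces, with constant and twisted coefficients, in exactly the ranges of Harr–Vistrup–Wahl. The proof uses no earlier connectivity theorem and no general stability theorem. The main point is that the complex of *individually* non-separating arcs is contractible, and can be compared with the disordered arc complex in a single step.

## 1. Introduction

Let $\Gamma^p_{g,r}$ be the mapping class group of a connected oriented surface of genus $g$ with $r\ge1$ boundary circles, fixed pointwise, and $p\ge 0$ punctures.

**Theorem A.** *Gluing on a pair of pants along one boundary circle induces a map $H_i(\Gamma^p_{g,r})\to H_i(\Gamma^p_{g,r+1})$ that is always injective, and is an isomorphism for $3i\le 2g$. Gluing along two circles induces a map $H_i(\Gamma^p_{g,r+1})\to H_i(\Gamma^p_{g+1,r})$ that is onto for $3i\le 2g+1$, and is an isomorphism for $3i\le 2g-2$.*

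A *marked surface* is a connected oriented surface $S$ with two disjoint intervals $I_0,I_1\subset\partial S$, both carrying the boundary orientation. Repeatedly attaching a band to the two intervals gives marked surfaces $S=S_0\subset S_1\subset\cdots$ (see §5). Let $G_n$ be the mapping class group of $S_n$. Theorem A follows from part (a) of the next statement, which is the main theorem of [HVW] in its general form. Coefficient systems are defined in §6.

**Theorem B.** *For a coefficient system $F$, the map $H_i(G_n;F_n)\to H_i(G_{n+1};F_{n+1})$ is onto for $3i\le n-c$, and is an isomorphism for $3i\le n-c-3$, in each of these cases:*

- *(a) $F$ is constant and $c=0$;*
- *(b) $F$ has degree $e$ at $N$, $n>N$, and $c=3e+2$;*
- *(c) $F$ has split degree $e$ at $N$, $n>N$, and $c=e+2$.*

### Previous proofs

Stability is due to Harer [Har], and Ivanov [I] improved the slope to $1/2$. Hatcher and Vogtmann [HV] gave a simple proof with that slope. The slope $2/3$ ranges of Theorem A are due to Boldsen [Bo] and Randal-Williams [RW]; see also [W2]. For the composite of the two maps, the method of $E_2$-cells gives a slightly better surjectivity range [GKRW], which we do not address.

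The simplest proof of Theorem A that I know of is that of Harr, Vistrup and Wahl [HVW]. It rests on five steps.

1. The complex of all arcs with ends in a finite set is contractible, with some exceptions [Har, Hat].
2. The subcomplex of arcs between two sets of points is highly connected. This takes four lemmas and an intricate link argument [W1, §2].
3. The subcomplex $\mathcal B$ of *jointly* non-separating systems is highly connected [W1, §3].
4. The disordered subcomplex $D\subset\mathcal B$ is highly connected, by another link argument.
5. The braid groupoid acts on a monoidal category of surfaces, and Krannich's stability theorems [K] apply.

Steps 1–3 and Krannich's theorems are quoted in [HVW].

### What is new

The ranges are not new; the contribution is the proof. We never use $\mathcal B$. We use instead the complex $A$ of systems in which each arc is non-separating, although the system may separate.

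- The complex $A$ is contractible (§3). This replaces steps 1–3. When $I_0$ and $I_1$ lie on different circles, it is known [W1, Lemma 2.5]. When they lie on the same circle, which is the difficult case of step 2, it appears to be new.
- One filtration leads from $D$ to $A$ (§4). Separating systems cost nothing, because we use all the complementary pieces at once and the connectivity bound is additive under joins.

Step 5 is replaced by a direct spectral sequence argument. Theorem A is completely proved by the end of §5. Section 6 is needed only for twisted coefficients.

The surgery in §3 is Hatcher's [Hat]. The complex $D$, the surfaces $S_n$ and the Dehn twists of §5 come from [HVW]. So does the idea, adapted there from [RW], of marking a cut surface by its first gaps. The argument of §5 is Quillen's, and that of §6 follows [Dw, RWW, K].

## 2. Conventions

Surfaces are compact and oriented. Punctures are treated as interior points that arcs and isotopies avoid and that homeomorphisms permute. They play no other role.

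Arcs are properly embedded, with ends in specified disjoint boundary intervals. Isotopies may slide the ends within these intervals. A *system* $\sigma$ is a set of isotopy classes of arcs with disjoint representatives. Its size is bounded in terms of the surface and the intervals. The components of the cut surface $S|\sigma$ are called *pieces*, and the ends of the arcs divide the intervals into *gaps*. We count the empty system as a simplex of every complex.

Besides the classification of surfaces, we use three standard facts. For the first two, see [FM, §§1.2, 2.3, 3.6] and [W2, §2].

**(F1)** Finitely many isotopy classes of arcs can be represented so that any two that can be made disjoint are disjoint. For arcs disjoint from a system $\sigma$ and not isotopic to its members, isotopy and disjointness up to isotopy mean the same in $S$ as in $S|\sigma$.

**(F2)** If $S|\sigma$ is connected, its mapping class group maps isomorphically onto the stabilizer of $\sigma$ in the mapping class group of $S$.

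**(F3)** An arc $a$ is non-separating if and only if $[a]\neq0$ in $H_1(S,\partial S;\mathbb F_2)$, that is, if and only if some closed curve crosses it exactly once.

By (F3), an arc that is non-separating in a piece of $S|\sigma$ is non-separating in $S$ and is not isotopic to a member of $\sigma$.

For a marked surface $S$ of genus $g$, put
$$h(S)=\begin{cases}2g&\text{if $I_0,I_1$ lie on the same boundary circle,}\\ 2g+1&\text{otherwise.}\end{cases}$$

Let $A(S)$ be the simplicial complex of systems of arcs from $I_0$ to $I_1$, each of which is non-separating. The *disordered complex* $D(S)\subset A(S)$ consists of the systems $\sigma$ such that $S|\sigma$ is connected and the arcs occur in the same order on $I_0$ and $I_1$. The two complexes have the same vertices.

## 3. A contractible complex

Let $J$ be one of the specified intervals of a surface, and let $a$ be an arc. Take an embedded path $\delta$ from $J$ to an interior point of $a$, otherwise disjoint from $a$. Following $\delta$ and then either half of $a$ gives two arcs $a',a''$, which we push off $a\cup\delta$. We call this a *surgery of $a$ towards $J$*. Note that $[a]=[a']+[a'']$.

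**Lemma 1 (Hatcher's surgery).** *Let $V$ be a set of isotopy classes of arcs, containing an arc $b$ with an end in $J$. Suppose that every surgery towards $J$ of an arc in $V$ produces at least one arc in $V$. Then the complex $X$ of systems contained in $V$ is contractible.*

*Proof.* Let $f\colon Y\to X$ be a simplicial map from a finite complex. By (F1), we can represent the images of the vertices $y$ by arcs $a_y$ so that adjacent vertices have disjoint arcs. Put these arcs and $b$ in general position. We show that $f$ is null-homotopic by induction on $\sum_y|a_y\cap b|$.

If the sum is zero, $f$ lands in the star of $b$. Otherwise, let $\delta$ be the segment of $b$ from $J$ to its first crossing, say with $a_y$. Surgery along $\delta$ gives an arc $a'\in V$ close to $a_y\cup\delta$. It is disjoint from $a_y$ and from the arcs of all neighbours of $y$. So replacing $a_y$ by $a'$ changes $f$ to a contiguous, hence homotopic, map. The sum has decreased. ∎

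**Proposition 2.** *If $h(S)\geq1$, then $A(S)$ is contractible.*

*Proof.* The hypothesis ensures that $A=A(S)$ is nonempty. If $I_0$ and $I_1$ lie on different circles, every arc between them is non-separating, and Lemma 1 applies with $J=I_0$.

Suppose they lie on the same circle. Enlarge $A$ to a complex $A'$ by also allowing non-separating arcs with both ends on $I_0$, which we call *loops*. By (F3) and the equation $[a]=[a']+[a'']$, Lemma 1 applies to $A'$ with $J=I_0$. So $A'$ is contractible.

For a nonempty system of loops $\lambda$, put $K_\lambda=A\cap\operatorname{link}(\lambda)$. Then $A'$ is built from $A$ by attaching $\lambda*K_\lambda$ along $\partial\lambda*K_\lambda$, in order of increasing $|\lambda|$. It therefore suffices to show that each $K_\lambda$ is contractible.

Let $T$ be the piece of $S|\lambda$ containing $I_1$. The vertices of $K_\lambda$ are the arcs in $T$ that run from a gap of $I_0$ to $I_1$ and do not separate $S$. By Lemma 1, applied in $T$, it is enough to find a gap $J$ of $I_0$ in $T$ such that *no* arc in $T$ from $J$ to $I_1$ separates $S$.

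Let $Z$ be the boundary circle of $T$ containing $I_1$. If some gap in $T$ is not on $Z$, take it as $J$. Otherwise, all boundary circles of $T$ other than $Z$ are circles of $\partial S$. Follow $Z$ from $I_1$ until it has run along exactly one loop $\ell\in\lambda$, and let $J$ be the gap reached. Let $a$ be an arc in $T$ from $J$ to $I_1$. If $a$ does not separate $T$, it does not separate $S$. If it does separate $T$, it cuts off a subsurface bounded by $a$, one copy of $\ell$, and parts of $\partial S$. Then $[a]=[\ell]\ne0$, so again $a$ does not separate $S$. ∎

## 4. The disordered complex

Let $\sigma$ be a simplex of $A(S)$. Every piece of $S|\sigma$ contains gaps of both $I_0$ and $I_1$. Make each piece a marked surface by choosing the *first* gap of $I_0$ and the *first* gap of $I_1$ that it contains. If the pieces are $T_1,\dots,T_m$, put
$$L_\sigma=D(T_1)*\dots*D(T_m).$$
This is a subcomplex of the link of $\sigma$ in $A(S)$, and $L_\varnothing=D(S)$.

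**Lemma 3.** *If $\sigma$ has $k\ge1$ arcs, then $\sum_jh(T_j)\ge h(S)-2k+1$.*

*Proof.* Let $g$ be the genus of $S$, and cut along the arcs one at a time. Each cut either preserves the total genus or lowers it by one. In the second case it creates no new piece and splits a boundary circle in two.

If some cut preserves the genus, then $\sum_j h(T_j)\ge2(g-k+1)\ge h(S)-2k+1$.

Otherwise $h(S)=2g$, and there is a single piece $T_1$, of genus $g-k$. The first cut puts the initial points of $I_0$ and $I_1$ on different circles, and no later cut merges circles. Hence $h(T_1)=2(g-k)+1$. ∎

Define the *height* of a complex to be its connectivity plus $2$. The empty complex has height $0$, and the boundary of a simplex with $k$ vertices has height $k-1$. The height of a join is at least the sum of the heights.

**Theorem 4.** *The complex $D(S)$ has height at least $h(S)/3$.*

This is equivalent to Theorem C of [HVW].

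*Proof.* **Cores.** Call an arc $a$ of a simplex $\tau$ of $A(S)$ *removable* if it is a vertex of $L_{\tau\setminus a}$. Equivalently, both sides of $a$ lie in one piece of $S|\tau$, and the marked gaps of that piece are the gaps just before the two ends of $a$.

Each piece has at most one removable arc, and deleting that arc changes no other piece. So deleting removable arcs until none remain gives a well-defined system, the *core* of $\tau$. It has as many pieces as $\tau$.

The reverse process repeatedly adds a non-separating arc between the marked gaps of a piece. Each new arc precedes, on both intervals, the arcs already added to that piece. The sets of arcs that can be added to a system $\sigma$ in this way are therefore exactly the simplices $\gamma$ of $L_\sigma$. Thus $\sigma\cup\gamma$ has the same core as $\sigma$, and if $\sigma$ is a core, these are all the simplices with core $\sigma$.

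In particular, $D(S)$ consists of the simplices with empty core. Since $D(S)$ contains all vertices of $A(S)$, *a nonempty core has at least two arcs*.

**The filtration.** Order the cores first by the number of pieces and then by the number of arcs. Let $\sigma$ be a core, let $\sigma'\subsetneq\sigma$, and let $\gamma\in L_\sigma$. We claim that the core of $\sigma'\cup\gamma$ comes strictly before $\sigma$.

This is clear if $\sigma'\cup\gamma$ has fewer pieces than $\sigma\cup\gamma$. Otherwise, regluing along the arcs of $\sigma\setminus\sigma'$ only glues each piece to itself. The marked gaps can only grow, so $\gamma\in L_{\sigma'}$. The core of $\sigma'\cup\gamma$ is then the core of $\sigma'$, which has fewer arcs than $\sigma$. This proves the claim.

It follows that $A(S)$ is built from $D(S)$, in finitely many stages, by attaching the contractible complexes $\sigma*L_\sigma$ along $\partial\sigma*L_\sigma$, where $\sigma$ runs over the nonempty cores.

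**The count.** We induct on the rank of $H_1(S)$. Put $h=h(S)$. If $h=0$ there is nothing to prove. Let $\sigma$ be a core with $k\geq2$ arcs. Its pieces have smaller rank than $S$, since its arcs are non-separating. By induction and Lemma 3, the height of $\partial\sigma*L_\sigma$ is at least
$$k-1+\frac{h-2k+1}{3}=\frac{h+k-2}{3}\ \ge\ \frac h3 .$$
So each attachment is along a $(\lceil h/3\rceil-2)$-connected subcomplex, and the pair $(A(S),D(S))$ is $(\lceil h/3\rceil-1)$-connected. As $A(S)$ is contractible, $D(S)$ is $(\lceil h/3\rceil-2)$-connected. ∎

## 5. Stability

### The surfaces $S_n$

Form $S_{n+1}$ from $S_n$ by attaching a band, orientably, along short final segments of $I_0$ and $I_1$. The new interval $I_j$ is what remains of the old one, continued along the adjacent free side of the band. The two continuations lie on opposite sides of the band, and we let $\rho_{n+1}$ be the arc across the band that joins them. In the notation of [HVW], $S_n=S\#D^{\#n}$.

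The band either splits the marked circle into two marked circles, or joins two marked circles and raises the genus. Hence $h(S_n)=h(S)+n\geq n$.

The arcs $\rho_1,\dots,\rho_n$ occur in this order on both intervals of $S_n$, and cutting along the last $k$ of them gives back $S_{n-k}$. So these $k$ arcs form a simplex $\pi_k$ of $D(S_n)$. By (F2), $G_{n-k}$ is a subgroup of $G_n$, namely the stabilizer of $\pi_k$.

The group $G_n$ is transitive on the $k$-arc simplices of $D(S_n)$. Indeed, the cut surfaces of two such simplices are connected and have the same Euler characteristic and punctures. Their boundaries are assembled in the same pattern, since the pattern depends only on the order of the ends. A homeomorphism matching the patterns glues up to the required mapping class.

### The twists

Let $a<b$ be an edge of $D(S_n)$. The two arcs, together with the segments of $I_0$ and $I_1$ between their ends, form a circle with an annular neighbourhood. Because the orders agree, the two segments lie on different boundary circles of the annulus. So $a$ and $b$ run across the annulus and differ by one turn. Let $t(a,b)$ be the Dehn twist in the annulus that takes $b$ to $a$. For $f\in G_n$ we have $f\,t(a,b)f^{-1}=t(fa,fb)$.

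Put $t_j=t(\rho_j,\rho_{j+1})\in G_{j+1}$. Then
$$t_j\rho_{j+1}=\rho_j,\qquad t_j\rho_l=\rho_l\quad(l\ne j,j+1),\qquad t_j\text{ commutes with }G_{j-1}.\tag{1}$$

### The chain complex

Let $C(n)$ be the augmented chain complex of $D(S_n)$, graded by the number of arcs and truncated above degree $n$. Thus $C_k(n)=\mathbb Z[G_n/G_{n-k}]$ for $0\le k\le n$. By (1), the face of $\pi_k$ that omits $\rho_l$ is $w_l\pi_{k-1}$, where $w_l=t_{l-1}\cdots t_{n-k+1}$. So the differential is the alternating sum of the $k$ maps
$$fG_{n-k}\longmapsto f\,w_l\,G_{n-k+1},\qquad n-k<l\le n.\tag{2}$$
By Theorem 4, $H_k(C(n))=0$ for $3k<n$. Hence, for every $G_n$-module $M$, the hyperhomology satisfies
$$H_j(G_n;C(n)\otimes M)=0\qquad\text{for }3j<n.\tag{3}$$

*Proof of Theorem B(a).* We omit the constant coefficients from the notation. We show by induction on $i$ that $s\colon H_i(G_{n-1})\to H_i(G_n)$ is onto if $3i<n$ and injective if $3(i+1)<n$.

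By Shapiro's lemma, the spectral sequence converging to the groups in (3) has $E^1_{k,q}=H_q(G_{n-k})$; see [Br, Ch. VII]. Each $w_l$ commutes with $G_{n-k}$, so each map (2) induces $s$. Thus $d^1\colon E^1_{k,q}\to E^1_{k-1,q}$ is $s$ for odd $k$ and zero for even $k$. For $k<n$ this gives
$$E^2_{k,q}=\begin{cases}\operatorname{coker}\big(H_q(G_{n-k-1})\to H_q(G_{n-k})\big)&k\text{ even},\\ \ker\big(H_q(G_{n-k})\to H_q(G_{n-k+1})\big)&k\text{ odd}.\end{cases}$$
For $q<i$, induction shows that this vanishes if $3q+k<n$ in the even case, and if $3q+k+2<n$ in the odd case. In particular,
$$E^2_{k,q}=0\qquad\text{if } q<i,\quad k\ge2,\quad 3(k+q-1)<n .$$

Now let $\epsilon\in\{0,1\}$ and $3(i+\epsilon)<n$. From the second page on, every differential into position $(\epsilon,i)$ starts at one of these zero groups, and no differential leaves that position. So $E^2_{\epsilon,i}=E^\infty_{\epsilon,i}$, which vanishes by (3). For $\epsilon=0$ this is surjectivity, and for $\epsilon=1$ it is injectivity. ∎

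*Proof of Theorem A.* Let $S$ have genus $0$, with $r$ boundary circles, $p$ punctures, and both intervals on one circle. Then $G_{2g}=\Gamma^p_{g,r}$ and $G_{2g+1}=\Gamma^p_{g,r+1}$. A band together with collars of the circles it is attached to is a pair of pants. So the two maps are those of Theorem B(a) for $n=2g$ and $n=2g+1$. The first is always injective, because capping one of the two new boundary circles with a disc gives a left inverse. The stated ranges follow. ∎

## 6. Twisted coefficients

By (1), $t_{j+1}t_j$ takes $(\rho_{j+1},\rho_{j+2})$ to $(\rho_j,\rho_{j+1})$, so it conjugates $t_{j+1}$ to $t_j$. Together with (1), this shows that the $t_j$ satisfy the braid relations. Fix a sign and put $u_j=t_j^{\pm1}$. The proof works for either choice, so it does not depend on a convention for twists. The braid relations give
$$(u_a u_{a+1}\cdots u_b)\,t_j=t_{j+1}\,(u_a u_{a+1}\cdots u_b)\qquad(a\le j<b).\tag{4}$$

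We recall the definitions from [HVW]. A *coefficient system* $F$ consists of $G_n$-modules $F_n$, for $n\geq0$, and $G_n$-maps $s\colon F_n\to F_{n+1}$ such that $t_{n+1}$ fixes $s^2(F_n)$ pointwise. Its *suspension* has $(\Sigma F)_n=F_{n+1}$ and structure maps $u_{n+1}s$. This is again a coefficient system, because $t_{n+1}u_{n+2}u_{n+1}=u_{n+2}u_{n+1}t_{n+2}$. The maps $s$ define a morphism $\eta_F\colon F\to\Sigma F$, whose cokernel we denote by $\Delta F$. For $N\in\mathbb Z$:

- $F$ has *(split) degree $-1$ at $N$* if $F_n=0$ for $n\ge N$.
- $F$ has *degree $e\geq0$ at $N$* if $\eta_F$ is injective for $n\ge N$ and $\Delta F$ has degree $e-1$ at $N-1$.
- $F$ has *split degree $e\geq0$ at $N$* if $\eta_F$ is a split injection of coefficient systems and $\Delta F$ has split degree $e-1$ at $N-1$.

**Lemma 5.** *If $F$ has (split) degree $e$ at $N$, then $\Sigma F$ has (split) degree $e$ at $N-1$.*

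*Proof.* By (1) and (4), the action of $t_{n+1}$ on $(\Sigma^2F)_n=F_{n+2}$ defines an automorphism $\theta$ of $\Sigma^2F$. We have $\eta_{\Sigma F}=\theta^{\pm1}\circ\Sigma\eta_F$. So $\eta_{\Sigma F}$ has kernel $\Sigma\ker\eta_F$, has cokernel isomorphic to $\Sigma\Delta F$, and splits if $\eta_F$ does. Now induct on $e$. ∎

Let $R_i(n,F)$ be the relative homology of $(G_n,F_n)\to(G_{n+1},F_{n+1})$, defined by the mapping cone on bar complexes. It lies in an exact sequence
$$\cdots\to H_i(G_n;F_n)\xrightarrow{s}H_i(G_{n+1};F_{n+1})\xrightarrow{\kappa}R_i(n,F)\xrightarrow{\partial}H_{i-1}(G_n;F_n)\to\cdots.\tag{5}$$

**Lemma 6.** *For $n\ge2$ there is a first-quadrant spectral sequence with $E^1_{k,q}=R_q(n-k,\Sigma^kF)$ for $k\le n$, and with $E^\infty_{k,q}=0$ for $3(k+q)\le n$. Moreover:*

1. *The map $\phi=d^1\eta\colon R_q(n-1,F)\to R_q(n,F)$ is part of a map of the sequences (5) that equals $s$ on the other terms.*
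2. *The map $d^1\colon E^1_{2,q}\to E^1_{1,q}$ vanishes on the image of $\eta\eta\colon R_q(n-2,F)\to R_q(n-2,\Sigma^2F)$.*

*Proof.* Put $v_k=u_{n-k+1}\cdots u_n$. It commutes with $G_{n-k}$, and the structure map of $\Sigma^kF$ at level $n-k$ is $v_ks$. Define $\iota\colon C(n)\to C(n+1)$ by
$$fG_{n-k}\longmapsto fv_k^{-1}G_{n-k+1}.$$
This commutes with the face maps (2), because by (4) and $u_{n-k+1}\in G_{n-k+2}$,
$$v_k^{-1}\,t_l\cdots t_{n-k+2}=w_lv_k^{-1}\in w_lv_{k-1}^{-1}G_{n-k+2}.$$

Take the mapping cone, on bar complexes, of
$$\iota\otimes s\colon\ (G_n,\ C(n)\otimes F_n)\longrightarrow(G_{n+1},\ C(n+1)\otimes F_{n+1}),$$
and filter it by $k$. By (3), its homology vanishes in degrees at most $n/3$.

Write $[1]$ for the identity coset, and consider the maps
$$\begin{aligned}(G_{n-k},F_n)&\to(G_n,\ C_k(n)\otimes F_n),&(f,x)&\mapsto(f,\ [1]\otimes x),\\ (G_{n-k+1},F_{n+1})&\to(G_{n+1},\ C_k(n+1)\otimes F_{n+1}),&(f,x)&\mapsto\big(v_k^{-1}fv_k,\ v_k^{-1}([1]\otimes x)\big).\end{aligned}$$
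Both are homology isomorphisms by Shapiro's lemma. They form a strictly commuting square with $v_ks$ and $\iota\otimes s$, which identifies $E^1_{k,q}$.

For $k=1$, these two maps followed by the augmentations are the standard inclusions, up to an inner automorphism. This gives statement 1.

For $k=2$, the second face map is the first preceded by a map $\mu$. Here $\mu$ is right multiplication by $t_{n-1}$ on $C_2(n)$ and by $t_n$ on $C_2(n+1)$. By (4),
$$\mu([1]\otimes x)=t_{n-1}([1]\otimes t_{n-1}^{-1}x),\qquad \mu\big(v_2^{-1}([1]\otimes x)\big)=t_{n-1}v_2^{-1}([1]\otimes t_n^{-1}x).$$
The element $t_{n-1}$ lies in the smaller group $G_n$, so it acts trivially on relative homology. Hence $\mu$ acts on $R_q(n-2,\Sigma^2F)$ as $\theta^{-1}$. By the definition of a coefficient system, $\theta\eta\eta=\eta\eta$. So the two face maps agree on the image of $\eta\eta$, which gives statement 2. ∎

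*Proof of Theorem B(b) and (c).* By (5), we must show that
$$R_i(n,F)=0\qquad\text{if } n>N \text{ and } 3i\le n-c .$$
We induct on $e$ and then on $i$, for all $F$, $N$ and $n$ at once. The cases $e=-1$ and $i<0$ are trivial, so assume $e,i\ge0$. Then $c\geq2$.

*Step 1: $\eta\colon R_i(n,F)\to R_i(n,\Sigma F)$ is injective.* In the split case this is clear. Otherwise, use the sequence $0\to F\to\Sigma F\to\Delta F\to0$, which is exact at levels $\geq N$. The kernel of $\eta$ is a quotient of $R_{i+1}(n,\Delta F)$. This group vanishes by induction on $e$, since $3(i+1)\le n-(c-3)$.

*Step 2: $\eta\eta\colon R_i(n-1,F)\to R_i(n-1,\Sigma^2F)$ is onto.* We have $n-1>N-1$ and $3i\le(n-1)-(c-1)$. So $R_i(n-1,\Delta F)=0$ by induction on $e$, and the first $\eta$ is onto. By Lemma 5, the same argument applies to $\Sigma F$.

*Step 3: $d^1\colon R_i(n,\Sigma F)\to R_i(n+1,F)$ is injective.* Use Lemma 6 with $n+1$ in place of $n$, so that this map is $E^1_{1,i}\to E^1_{0,i}$. Since $3(i+1)\le n+1$, we have $E^\infty_{1,i}=0$. It therefore suffices to show that all differentials into position $(1,i)$ vanish. The one from $E^1_{2,i}$ vanishes by Step 2 and Lemma 6(2). The others start at subquotients of
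$$E^1_{k,\,i+2-k}=R_{i+2-k}(n+1-k,\Sigma^kF),\qquad 3\le k\le i+2 .$$
These groups vanish by Lemma 5 and induction on $i$, because $n+1-k>N-k$ and $3(i+2-k)\le(n+1-k)-c$.

*Step 4: conclusion.* By Steps 1 and 3, $\phi\colon R_i(n,F)\to R_i(n+1,F)$ is injective. The hypotheses also hold for $n+1$, so $\phi^2$ is injective on $R_i(n,F)$.

On the other hand, $\phi^2=0$ by Lemma 6(1). Indeed, for $x\in R_i(n,F)$ we have $\partial\phi x=s\partial x=0$. So $\phi x=\kappa y$ for some $y$, and $\phi^2x=\kappa sy=0$. Hence $R_i(n,F)=0$. ∎

## References

- **[Bo]** S. K. Boldsen, *Improved homological stability for the mapping class group with integral or twisted coefficients*, Math. Z. 270 (2012).
- **[Br]** K. S. Brown, *Cohomology of Groups*, Springer, 1982.
- **[Dw]** W. G. Dwyer, *Twisted homological stability for general linear groups*, Ann. of Math. 111 (1980).
- **[FM]** B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
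- **[GKRW]** S. Galatius, A. Kupers and O. Randal-Williams, *$E_2$-cells and mapping class groups*, Publ. Math. IHÉS 130 (2019).
- **[Har]** J. L. Harer, *Stability of the homology of the mapping class groups of orientable surfaces*, Ann. of Math. 121 (1985).
- **[Hat]** A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991).
- **[HV]** A. Hatcher and K. Vogtmann, *Tethers and homology stability for surfaces*, Algebr. Geom. Topol. 17 (2017).
- **[HVW]** O. Harr, M. Vistrup and N. Wahl, *Disordered arcs and Harer stability*, Higher Structures 8 (2024), 193–223; arXiv:2211.03858.
- **[I]** N. V. Ivanov, *Stabilization of the homology of Teichmüller modular groups*, Algebra i Analiz 1 (1989).
- **[K]** M. Krannich, *Homological stability of topological moduli spaces*, Geom. Topol. 23 (2019).
- **[RW]** O. Randal-Williams, *Resolutions of moduli spaces and homological stability*, J. Eur. Math. Soc. 18 (2016).
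- **[RWW]** O. Randal-Williams and N. Wahl, *Homological stability for automorphism groups*, Adv. Math. 318 (2017).
- **[W1]** N. Wahl, *Homological stability for the mapping class groups of non-orientable surfaces*, Invent. Math. 171 (2008); arXiv:math/0601310.
- **[W2]** N. Wahl, *Homological stability for mapping class groups of surfaces*, Handbook of Moduli, Vol. III, 2013; arXiv:1006.4476.
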